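\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\title{\Large\bf The strong fractional choice number is polynomially bounded by the choice number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, Rubin and Taylor asked whether every $(a,b)$-choosable graph is $(am,bm)$-choosable. The answer is negative, and the best published upper bound on the strong fractional choice number $ch^s_f(G)$ of a $k$-choosable graph $G$ is exponential in $k$. We prove that $ch^s_f(G)=O(k^2\log^2k)$. For $k$-choosable graphs, we also show that the answer to the question is positive up to an absolute constant factor when $m\ge k^2\ln^2k$, and positive up to a factor $1+o(1)$, for all $m$, when the maximum degree is $e^{o(\sqrt k)}$. For the class $\mathcal P$ of planar graphs, we improve the lower bound on $ch^s_f(\mathcal P)$ from $4+\frac13$ to $4+\frac25$, and we construct a planar graph that is not $(9,2)$-DP-colourable.
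\end{abstract}

\section{Introduction}

All graphs are finite, simple and nonempty. A \emph{list assignment} $L$ of a graph $G$ gives each vertex $v$ a finite set $L(v)$ of colours. An \emph{$m$-fold $L$-colouring} selects an $m$-subset of each list so that adjacent vertices get disjoint sets. The graph is \emph{$(a,m)$-choosable} if such a colouring exists whenever all lists have size at least $a$, and \emph{$k$-choosable} if it is $(k,1)$-choosable. We write $ch_m(G)$ for the least integer $a$ such that $G$ is $(a,m)$-choosable. The \emph{choice number} is $ch(G)=ch_1(G)$.

Alon, Tuza and Voigt \cite{ATV} proved that $\inf_m ch_m(G)/m$ is the fractional chromatic number. The following parameter, due to Zhu \cite{Zhu}, measures the worst multiplicity instead of the best.

\begin{definition}
The \emph{strong fractional choice number} $ch^s_f(G)$ is the infimum of the reals $r$ such that $G$ is $(a,m)$-choosable whenever $a/m\ge r$. For a class of graphs, we take the supremum over its members.
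\end{definition}

Xu and Zhu \cite[Lemma 2.1]{XZ} showed that
\begin{equation}\label{eq:sup}
ch^s_f(G)=\sup_{m\ge1}\frac{ch_m(G)-1}{m}.
\end{equation}
In particular $ch^s_f(G)\ge ch(G)-1$. The problem of an upper bound goes back to Erd\H{o}s, Rubin and Taylor \cite{ERT}, who asked whether $(a,b)$-choosability implies $(am,bm)$-choosability. Dvo\v{r}\'ak, Hu and Sereni \cite{DHS} found a counterexample. Xu and Zhu \cite{XZ} then asked whether at least $ch^s_f(G)\le ch(G)$. This was recently disproved by Gu and Xu \cite{GX} and by Hu and Li \cite{HL}, which leaves the question of how large $ch^s_f(G)$ can be in terms of $ch(G)$. The bounds in \cite{GX} are
\[
k+\Omega(\sqrt k)\le\sup\{ch^s_f(G):ch(G)=k\}\le 2^{(1+o(1))k}.
\]
Our main result, Theorem \ref{thm:main}, replaces the upper bound by $O(k^2\log^2k)$. So the two parameters are polynomially equivalent. A polynomial bound was recently obtained for the list packing number \cite{Pack}. That is a different problem: two colourings in a packing may use the same colour at the two ends of an edge.

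The standard way to obtain an $m$-fold colouring is to partition the colours at random, as in \cite{ATV}, and to colour once from each part. This fails for large graphs, since under every partition some list may be badly divided. In Section \ref{sec:split}, we show that in a graph of bounded degree the partition can be varied from vertex to vertex so that every list is divided almost evenly. In Section \ref{sec:main}, we deduce that $ch_m(G)\le(1+o(1))km$ for $k$-choosable graphs of maximum degree $e^{o(\sqrt k)}$, and we then treat graphs of arbitrary degree. Section \ref{sec:planar} is independent of the others and contains two constructions of planar graphs. Section \ref{sec:open} lists what remains open.

\section{Splitting a list assignment}\label{sec:split}

\begin{definition}
A \emph{split} of a list assignment $L$ of $G$ is a sequence of list assignments $L_1,\dots,L_r$ such that $L_i(v)\subseteq L(v)$, and $L_i(v)\cap L_j(w)=\emptyset$ whenever $i\ne j$ and $v,w$ are equal or adjacent.
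\end{definition}

We find a split by minimizing a smooth potential. If the minimum did not give a split, the next lemma would provide a direction of negative curvature. Its proof combines a dimension count of the kind used in discrepancy theory (see \cite{LRR}) with a correction term of the kind used for additive functionals of Markov chains (see \cite{KV}). No result of those papers is needed.

Let $U$ and $\Gamma$ be finite sets, let $\xi:U\to\{-1,1\}$, and let $\emptyset\ne\Omega\subseteq U\times\Gamma$. We call the second coordinate of an element of $\Omega$ its colour. Let $P$ be a stochastic matrix on $\Omega$ such that
\begin{equation}\label{eq:step}
P((u,c),(u',c'))>0\quad\Longrightarrow\quad c'=c\ \text{ and }\ \xi(u')=-\xi(u).
\end{equation}
Let $\pi:\Omega\to(0,\infty)$ satisfy $\pi P=\pi$, and put $\pi(u)=\sum_c\pi(u,c)$. We give $\R^\Omega$ the inner product $\langle f,g\rangle=\sum_\omega\pi(\omega)f(\omega)g(\omega)$, and define
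\[
Df=f-Pf,\qquad Q(f)=\sum_\omega\pi(\omega)\bigl(P(f^2)-(Pf)^2\bigr)(\omega)=\|f\|^2-\|Pf\|^2 .
\]
The form $Q$ is a weighted sum of variances, so it is positive semidefinite.

\begin{lemma}\label{lem:markov}
Assume $0<\kappa\le1$, $0<\delta\le\kappa^2/300$, and $\pi(u,c)\le\delta\pi(u)$ for all $(u,c)\in\Omega$. Then there is $f\in\R^\Omega$ such that
\[
Q(f)<\kappa\|Df\|^2\qquad\text{and}\qquad\sum_c\pi(u,c)Df(u,c)=0\quad\text{for all }u\in U.
\]
\end{lemma}

\begin{proof}
As $\pi P=\pi$, we have
\begin{equation}\label{eq:energy}
\cE(f):=\sum_{\omega,\omega'}\pi(\omega)P(\omega,\omega')\bigl(f(\omega)-f(\omega')\bigr)^2=2\langle f,Df\rangle=\|Df\|^2+Q(f).
\end{equation}
Let $\mathcal H\subseteq\R^\Omega$ be the space of functions that depend only on $u$. The orthogonal projection onto $\mathcal H$ is given by $Ef(u)=\sum_c\pi(u,c)f(u,c)/\pi(u)$. So the second requirement is that $EDf=0$.

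Put $\tau=4\sqrt\delta$. Diagonalize the restriction of $\cE$ to $\mathcal H$ in an orthonormal basis. Let $e_1,\dots,e_N$ be the basis vectors with $\cE(e_i)\le\tau$, and let $S$ be their span. The constants lie in $S$, so $N\ge1$. For $x\in\R^\Omega$, condition \eqref{eq:step} gives $P(\xi x)=-\xi Px$. Define
\[
b(x)=ED(\xi x)=\xi E(x+Px)\in\mathcal H .
\]

\begin{claim}\label{cl:x}
There is $x\in\R^\Omega$ with $b(x)\perp S$ and $\cE(x)+\frac4\tau\|b(x)\|^2<\frac\kappa2\|x\|^2$.
\end{claim}

Let $x_{i,c}$ agree with $e_i$ on the elements of colour $c$ and vanish elsewhere. For $w$ in the Euclidean space $W=\R^{\{1,\dots,N\}\times\Gamma}$, let $x_w=\sum_{i,c}w_{i,c}x_{i,c}$. Consider the positive semidefinite forms
\[
A(w)=\|x_w\|^2,\qquad B(w)=\cE(x_w)+\tfrac4\tau\|b(x_w)\|^2 .
\]
The trace of $A$ is $\sum_i\|e_i\|^2=N$. Moreover,
\[
A(w)\le\delta\sum_c\Bigl\|\sum_iw_{i,c}e_i\Bigr\|^2=\delta\sum_{i,c}w_{i,c}^2 .
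\]
Since $P$ preserves colours, $\sum_c\cE(x_{i,c})=\cE(e_i)\le\tau$. If $y$ is supported on a single colour, then $\|Ey\|^2\le\delta\|y\|^2$. Taking $y=x_{i,c}+Px_{i,c}$ gives $\|b(x_{i,c})\|^2\le4\delta\|x_{i,c}\|^2$. Hence the trace of $B$ is at most $(\tau+16\delta/\tau)N=8\sqrt\delta N$.

The subspace $W_0=\{w:b(x_w)\perp S\}$ has codimension at most $N$. On $W_0$, the trace of $A$ is therefore at least $(1-\delta)N$, and the trace of $B$ is at most $8\sqrt\delta N$. As $8\sqrt\delta<\frac\kappa2(1-\delta)$, some $w\in W_0$ has $B(w)<\frac\kappa2A(w)$. This proves Claim \ref{cl:x}.

\medskip
Fix such an $x$ and write $b=b(x)$. Let $T$ be the operator $ED$ on $\mathcal H$. By \eqref{eq:energy}, $\cE(h)=2\langle h,Th\rangle$ for $h\in\mathcal H$. So every $h$ in the kernel of $T^*$ has $\cE(h)=0$ and lies in $S$. Since $b\perp S$, there is $h\in\mathcal H$ with $Th=-b$. Let $h'$ be the component of $h$ orthogonal to $S$. Then
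\[
\cE(h)=-2\langle h',b\rangle\le2\sqrt{\cE(h)/\tau}\,\|b\|,
\]
so $\cE(h)\le4\|b\|^2/\tau$. Thus $\cE(x)+\cE(h)<\frac\kappa2\|x\|^2$.

Let $f=\xi x+h$. Then $EDf=b+Th=0$. As $Q(\xi x)=Q(x)$, we get from \eqref{eq:energy} that
\[
Q(f)\le2Q(x)+2Q(h)\le2\cE(x)+2\cE(h)<\kappa\|x\|^2 .
\]
Finally $Df=\xi(2x-Dx)+Dh$, and so
\[
\|Df\|\ge2\|x\|-\sqrt{\cE(x)}-\sqrt{\cE(h)}\ge(2-\sqrt\kappa)\|x\|\ge\|x\| . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two}
Assume $0<\epsilon\le\frac1{20}$, $p_1,p_2\in[\frac13,\frac23]$ and $p_1+p_2=1$. Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge1$, and let all lists of $L$ have the same size
\[
a\ge600\,\epsilon^{-5}\ln^2(\Delta+1).
\]
Then $L$ has a split $L_1,L_2$ with $|L_i(v)|\ge(p_i-5\epsilon)a$ for all $v$ and $i$.
\end{lemma}

\begin{proof}
Let $U=V(G)\times\{1,2\}$. For $u=(v,i)$, put $p_u=p_i$, $t_u=\lfloor(p_i-5\epsilon)a\rfloor$ and $\xi(u)=(-1)^i$. Let
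\[
\Lambda=\{((v,i),c):(v,i)\in U,\ c\in L(v)\}.
\]
For two elements of $\Lambda$ of the same colour, write $((v,i),c)\sim((w,j),c)$ if $i\ne j$ and $v,w$ are equal or adjacent. Each element is related to at least one and at most $\Delta+1$ others.

\medskip\noindent\textbf{Scores and margins.}
Let $M=\epsilon^{-1}\ln(\Delta+1)$. For a vector of \emph{scores} $s\in\R^\Lambda$, the \emph{margin} of $\omega$ is
\[
z_s(\omega)=s(\omega)-\frac1M\ln\sum_{\omega'\sim\omega}e^{Ms(\omega')} .
\]
If $\omega\sim\omega'$, then $z_s(\omega)\le s(\omega)-s(\omega')$, and hence
\begin{equation}\label{eq:opp}
z_s(\omega)+z_s(\omega')\le0 .
\end{equation}
So the sets $L_i(v)=\{c\in L(v):z_s((v,i),c)>0\}$ always form a split. It suffices to find $s$ for which every $u\in U$ has more than $t_u$ colours of positive margin.

Let $P_s$ be the stochastic matrix in which $P_s(\omega,\omega')$ is proportional to $e^{Ms(\omega')}$ for $\omega'\sim\omega$, and is zero otherwise. The first and second derivatives of $z_s$ in a direction $f\in\R^\Lambda$ are
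\begin{equation}\label{eq:der}
f-P_sf\qquad\text{and}\qquad-M\bigl(P_s(f^2)-(P_sf)^2\bigr).
\end{equation}

\medskip\noindent\textbf{The potential.}
Choose a smooth $\eta:\R\to[0,1]$ that is positive exactly on $(-1,1+\epsilon)$, is nondecreasing on $(-\infty,1]$, and equals $1$ on $[-1+\epsilon,1]$. Let
\[
\psi(y)=\frac12\int_{-\infty}^ye^{\epsilon(x+1)}\eta(x)\,dx .
\]
Then $0\le\psi\le1+3\epsilon$ and $0\le\psi'\le1$, and $\psi'$ is positive exactly on $(-1,1+\epsilon)$. For $-1\le y\le1$,
\begin{equation}\label{eq:psi}
\psi(y)\ge\frac{y+1-\epsilon}2,\qquad\psi''(y)\ge\epsilon\psi'(y),\qquad\psi(y)\le2\psi'(y).
\end{equation}
The last inequality holds because $\psi$ is convex on $[-1,1]$ and $\psi(-1)=0$.

Choose a smooth nonincreasing $\theta$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Let $\sigma(y)=1-\theta((y-1)/\epsilon)$, so that $\sigma(y)=0$ for $y\le1$ and $\sigma(y)=1$ for $y\ge1+\epsilon$. Put $\beta=\ln|U|>0$. For $z\in\R^\Lambda$ and $u\in U$, define
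\begin{gather*}
g_u(z)=\sum_c\psi(z(u,c)),\qquad n_u(z)=\sum_c\sigma(z(u,c)),\\
F_u(z)=\theta\bigl(n_u(z)-t_u\bigr)\exp\bigl(\beta((p_u-\epsilon)a-g_u(z))\bigr).
\end{gather*}
Each $F_u$ is nonnegative and is nonincreasing in every coordinate. Neither $F_u$ nor its derivatives change when the coordinates are truncated to $[-2,2]$. So they extend continuously to $[-\infty,\infty]^\Lambda$, as do $g_u$ and $n_u$. The potential is $\Phi(s)=\sum_uF_u(z_s)$.

Let $s_0(u,c)=p_u$. Then $z_{s_0}(u,c)\ge2p_u-1-\epsilon$, so $g_u(z_{s_0})\ge(p_u-\epsilon)a$ by \eqref{eq:psi}. Hence $\Phi(s_0)\le|U|=e^\beta$.

The potential need not attain its infimum. For $j\ge1$, let $s_j$ minimize $\Phi(s)+|s-s_0|^2/j$, where $|\cdot|$ is the Euclidean norm. Then $\Phi(s_j)\le e^\beta$ and $|s_j-s_0|^2\le je^\beta$. So $\nabla\Phi(s_j)=-2(s_j-s_0)/j$ tends to $0$. All eigenvalues of the Hessian of $\Phi$ at $s_j$ are at least $-2/j$. Pass to a subsequence along which $z_{s_j}$ tends to some $z\in[-\infty,\infty]^\Lambda$ and $P_{s_j}$ tends to a stochastic matrix $P$.

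From now on, $F_u$, $g_u$, $n_u$ and their derivatives are evaluated at $z$. Call $u$ \emph{active} if $F_u>0$. If no $u$ is active, then $n_u>t_u$ for all $u$. The same then holds at $z_{s_j}$ for large $j$, and $s_j$ is the required vector. So we assume that some $u$ is active and derive a contradiction.

\medskip\noindent\textbf{The first-order condition.}
Let $\pi(u,c)=-\partial F_u/\partial z(u,c)$. Then
\begin{equation}\label{eq:pi}
\pi(u,c)\ge\beta F_u\psi'(z(u,c))\ge0,
\end{equation}
and $\pi(\omega)=0$ if $z(\omega)\le-1$. If $u$ is not active, then all derivatives of $F_u$ vanish, because all derivatives of $\theta$ vanish wherever $\theta$ does. By \eqref{eq:der} and $\nabla\Phi(s_j)\to0$, we have $\sum_\omega\pi(\omega)(f-Pf)(\omega)=0$ for all $f$. That is, $\pi P=\pi$.

Let $\Omega=\{\omega:\pi(\omega)>0\}$. If $\omega\in\Omega$ and $P(\omega,\omega')>0$, then $\omega'\in\Omega$. So $P$ restricts to a stochastic matrix on $\Omega$, and it satisfies \eqref{eq:step}. For such $\omega$ and $\omega'$ we have $z(\omega')>-1$, and \eqref{eq:opp} gives $z(\omega)<1$. Thus $-1<z<1$ on $\Omega$.

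Let $u$ be active. By \eqref{eq:pi}, no margin $z(u,c)$ lies in $[1,1+\epsilon)$. So $n_u$ is the number of colours $c$ with $z(u,c)\ge1$. As $n_u$ is an integer and $\theta(n_u-t_u)>0$, we have $n_u\le t_u$. At the point $n_u-t_u$, therefore, $\theta=1$ and $\theta'=\theta''=0$. In particular the first inequality in \eqref{eq:pi} is an equality. Also $F_u\le e^\beta$ gives $g_u\ge(p_u-\epsilon)a-1$. By \eqref{eq:psi} and $p_u\le\frac23$,
\[
2\sum_c\psi'(z(u,c))\ge g_u-(1+3\epsilon)t_u\ge(p_u-\epsilon)a-1-(p_u-3\epsilon)a\ge\epsilon a .
\]
So $\Omega\ne\emptyset$. Since $\psi'\le1$, we also get $\pi(u,c)\le\delta\pi(u)$ on $\Omega$, where $\delta=2/(\epsilon a)$.

\medskip\noindent\textbf{The second-order condition.}
Let $\kappa=\epsilon/M=\epsilon^2/\ln(\Delta+1)\le1$. The hypothesis on $a$ says that $\delta\le\kappa^2/300$. Take $f$ from Lemma \ref{lem:markov}, extend it by zero to $\Lambda$, and put $y=f-Pf$. On $\Omega$ we have $y=Df$. For active $u$, the second derivative of $F_u$ in the direction $y$ is
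\[
\frac1{F_u}\Bigl(\sum_c\pi(u,c)y(u,c)\Bigr)^2-\beta F_u\sum_c\psi''(z(u,c))y(u,c)^2 .
\]
The first term is zero by the choice of $f$. Every margin at $u$ is either in $(-1,1)$, where $\psi''\ge\epsilon\psi'$, or outside $(-1,1+\epsilon)$, where $\psi''=\psi'=0$. So this derivative is at most $-\epsilon\sum_c\pi(u,c)y(u,c)^2$. By \eqref{eq:der} and the chain rule, the second derivative of $\Phi$ at $s_j$ in the direction $f$ tends to a limit that is at most
\[
-\epsilon\|Df\|^2+MQ(f)<0 .
\]
This contradicts the lower bound $-2/j$ on the eigenvalues of the Hessian.
\end{proof}

\begin{theorem}\label{thm:split}
Let $C_0=600\cdot500^5$ and $0<\epsilon\le1$. Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge1$, and let $t\ge C_0\epsilon^{-5}\ln^2(\Delta+1)$ be real. For every positive integer $r$, every list assignment of $G$ with lists of size at least $(1+\epsilon)rt$ has a split $L_1,\dots,L_r$ in which all lists have size at least $t$.
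\end{theorem}

\begin{proof}
We show by induction on $r$ that lists of size at least $a_r=rt(1+\epsilon-\epsilon r^{-1/5})$ suffice. The case $r=1$ is trivial.

Let $r\ge2$, $r_1=\lfloor r/2\rfloor$, $r_2=\lceil r/2\rceil$ and $\epsilon'=\epsilon r^{-1/5}/500$. Shrink all lists to size $\lceil a_r\rceil$. As $a_r\ge rt\ge600(\epsilon')^{-5}\ln^2(\Delta+1)$, Lemma \ref{lem:two} applies with $\epsilon'$ and $p_i=r_i/r$. The lists in the $i$th part have size at least
\[
(1-15\epsilon')p_ia_r\ge r_it\bigl(1+\epsilon-\epsilon r^{-1/5}-30\epsilon'\bigr)=r_it\bigl(1+\epsilon-1.06\,\epsilon r^{-1/5}\bigr)\ge a_{r_i},
\]
where we used $(r/r_i)^{1/5}\ge(3/2)^{1/5}>1.06$. By induction, the $i$th part splits into $r_i$ parts. Together these form the required split.
\end{proof}

The term $\ln^2(\Delta+1)$ is nearly best possible. A split into two parts with nonempty lists yields a colouring of a bipartite graph, and Yu and Yu \cite{YY} constructed bipartite graphs with choice number $\Omega(\ln^2\Delta/(\ln\ln\Delta)^3)$.

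\section{Relation between $ch^s_f(G)$ and $ch(G)$}\label{sec:main}

We begin with graphs of bounded degree.

\begin{theorem}\label{thm:bounded}
Let $0<\epsilon\le1$. Let $G$ be a $k$-choosable graph of maximum degree at most $\Delta$, where $\Delta\ge1$, and let $t=C_0\epsilon^{-5}\ln^2(\Delta+1)$. Then $G$ is $(a,m)$-choosable if
\[
a\ge(1+\epsilon)\,m\max\{k,t\}\qquad\text{or}\qquad a\ge(1+\epsilon)\,k\max\{m,t\}.
\]
In particular, if $k\to\infty$ and $\ln\Delta=o(\sqrt k)$, then $ch_m(G)\le(1+o(1))km$ uniformly in $m$, and $ch^s_f(G)\le(1+o(1))k$.
\end{theorem}

\begin{proof}
In the first case, Theorem \ref{thm:split} gives a split $L_1,\dots,L_m$ with lists of size at least $k$. Take a proper $L_i$-colouring $\phi_i$ for each $i$. By the definition of a split, $v\mapsto\{\phi_1(v),\dots,\phi_m(v)\}$ is an $m$-fold colouring.

In the second case there is a split $L_1,\dots,L_k$ with lists of size at least $m$. Take a proper colouring $\phi:V(G)\to\{1,\dots,k\}$, and give each vertex $v$ any $m$ colours of $L_{\phi(v)}(v)$.
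\end{proof}

The maximum degree is not bounded in terms of the choice number. We show next that a $k$-choosable graph nevertheless consists of layers of bounded degree, and that each vertex has few neighbours in much higher layers. The first lemma uses random lists, in the manner of Alon \cite{Alon}. For $X\subseteq V(G)$, let $N_d(X)$ be the set of vertices of $G$ with at least $d$ neighbours in $X$.

\begin{lemma}\label{lem:expand}
Let $G$ be $k$-choosable, $k\ge2$, and let $K=k^{2k+1}$. For every $X\subseteq V(G)$ and every $d\ge4k$,
\[
|N_k(X)|\le K|X|\qquad\text{and}\qquad|N_d(X)|\le\frac{8kK}d|X| .
\]
\end{lemma}

\begin{proof}
Write $[k]=\{1,\dots,k\}$ and $Y=N_k(X)\setminus X$. For each $y\in Y$, fix distinct neighbours $x_1(y),\dots,x_k(y)$ in $X$. Given a map $\rho:X\to[k]$, call $y$ \emph{good} if $\rho(x_i(y))=i$ for all $i$. By averaging, we can fix $\rho$ so that at least $k^{-k}|Y|$ vertices are good.

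Give $x\in X$ the list $\{\rho(x)\}\times[k]$. Give each good $y$ a list $\{(1,j_1),\dots,(k,j_k)\}$, with all the $j_i$ chosen independently and uniformly from $[k]$. Fix one of the $k^{|X|}$ choices of colours on $X$. Each good $y$ has probability $k^{-k}$ that its list is exactly the set of colours of $x_1(y),\dots,x_k(y)$, and these events are independent. So the probability that some choice on $X$ extends to all good vertices is at most $k^{|X|}\exp(-k^{-2k}|Y|)$. As $G$ is $k$-choosable, this probability is $1$. Hence $|Y|\le k^{2k}(\ln k)|X|$, and $|N_k(X)|\le|X|+|Y|\le K|X|$.

For the second bound, let $X'$ contain each vertex of $X$ independently with probability $4k/d$. The number of neighbours in $X'$ of a vertex of $N_d(X)$ is binomial with mean at least $4k\ge8$. By Chebyshev's inequality, it is at least $k$ with probability at least $\frac12$. So
\[
\tfrac12|N_d(X)|\le\mathbb E|N_k(X')|\le K\,\mathbb E|X'|=\frac{4kK}d|X| .\qedhere
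\]
\end{proof}

\begin{lemma}\label{lem:levels}
Let $G$ be $k$-choosable, $k\ge2$, and let $\Delta=256k^{6k+4}$. There is a map $\ell:V(G)\to\{0,1,2,\dots\}$ such that every vertex $v$ has
\begin{itemize}
\item fewer than $k$ neighbours $w$ with $\ell(w)\ge\ell(v)+2$, and
\item fewer than $\Delta$ neighbours $w$ with $\ell(w)\ge\ell(v)-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n=|V(G)|$, $K=k^{2k+1}$ and $\gamma=1/(4K)$, so that $8kK/\Delta=\gamma^2/2$. Put $W_j=V(G)$ for $j\le0$. Start with $W_j=\emptyset$ for $j\ge1$, and repeatedly replace $W_j$, for all $j\ge1$ simultaneously, by
\[
W_{j+1}\cup N_k(W_{j+1})\cup N_\Delta(W_{j-2}).
\]
This operation is monotone, so the sets only grow. The inequalities $|W_j|\le\gamma^jn$ hold initially. They are preserved, since by Lemma \ref{lem:expand} the new $W_j$ has size at most
\[
(1+K)\gamma^{j+1}n+\tfrac12\gamma^2\gamma^{j-2}n\le\gamma^jn .
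\]
So $W_j$ stays empty for all large $j$, and the process stabilizes. The final sets are nested. Let $\ell(v)$ be the largest $j$ with $v\in W_j$. As $v\notin W_{\ell(v)+1}$, the vertex $v$ lies neither in $N_k(W_{\ell(v)+2})$ nor in $N_\Delta(W_{\ell(v)-1})$.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for every $k\ge2$ and every $k$-choosable graph $G$.
\begin{enumerate}
\item For every $m\ge1$, $ch_m(G)\le Cmk^2\ln^2k$. Consequently, $ch^s_f(G)\le Ck^2\ln^2k$.
\item For every $m\ge k^2\ln^2k$, $ch_m(G)\le Ckm$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\Delta$ and $\ell$ from Lemma \ref{lem:levels}, and let $t=C_0\ln^2(\Delta+1)$. Then $k\le t\le C_0(13k\ln k)^2$. Put
\[
q=\min\bigl\{mt,\ k\max\{m,t\}\bigr\},
\]
and note that $q\ge km$ and $q\ge t$. By \eqref{eq:sup}, it suffices to find an $m$-fold $L$-colouring whenever all lists of $L$ have size at least $12q$.

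Let $G_0$ be the spanning subgraph of $G$ formed by the edges $vw$ with $|\ell(v)-\ell(w)|\le1$. Its maximum degree is less than $\Delta$. Apply Theorem \ref{thm:split} to $G_0$ with $\epsilon=1$ and $r=2$. We obtain a split $L_1,L_2$ with respect to $G_0$, with lists of size at least $3q$. Let $L'(v)=L_1(v)$ if $\ell(v)$ is odd, and $L'(v)=L_2(v)$ otherwise. Adjacent vertices in consecutive layers now have disjoint lists.

We colour the layers $V_j=\ell^{-1}(j)$ in decreasing order of $j$. When we reach $V_j$, delete from $L'(v)$, for each $v\in V_j$, the colours used on the neighbours $w$ of $v$ with $\ell(w)\ge j+2$. Fewer than $km\le q$ colours are deleted, so at least $2q$ remain. The graph $G[V_j]$ is $k$-choosable and has maximum degree less than $\Delta$. By Theorem \ref{thm:bounded} with $\epsilon=1$, it has an $m$-fold colouring from the remaining lists. The union of these colourings is an $m$-fold $L$-colouring of $G$.
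\end{proof}

\section{Lower bounds for planar graphs}\label{sec:planar}

For the class $\mathcal P$ of planar graphs, Zhu \cite{Zhu} proved $ch^s_f(\mathcal P)\ge4+\frac29$, and Xu and Zhu \cite{XZ} proved $ch^s_f(\mathcal P)\ge4+\frac13$. A longer chain of the pieces used in \cite{XZ} gives more.

\begin{proposition}\label{prop:planar}
For every $m\ge1$, some planar graph is not $(4m+\lfloor\frac{2m-1}5\rfloor,m)$-choosable. Hence $ch^s_f(\mathcal P)\ge4+\frac25$.
\end{proposition}

\begin{proof}
Let $e=\lfloor\frac{2m-1}5\rfloor$. Place $x_0,x_1,x_2,x_2',x_1',x_0'$ in this order on a line, and join them all to a vertex $u$ above the line and a vertex $v$ below it. Add the edge $x_2x_2'$. For $i=1,2$, add adjacent vertices $a_i,b_i$, join both to $x_{i-1}$ and $x_i$, and add the edges $ua_i$ and $vb_i$. Add $a_i',b_i'$ in the same way. This gives a plane graph $T$ with $u$ and $v$ on the outer face.

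Take disjoint sets $S_0,\dots,S_4$ of sizes $2m+e$, $m$, $m+e$, $2m$, $e$, respectively. Let
\begin{gather*}
L(x_0)=S_0,\qquad L(a_1)=L(b_1)=S_0\cup S_1,\qquad L(x_1)=S_1\cup S_2,\\
L(a_2)=L(b_2)=S_2\cup S_3,\qquad L(x_2)=S_3\cup S_4,
\end{gather*}
and use the same lists for the primed vertices. A colour of $S_0\cup\dots\cup S_3$ is available only on two triangles, and a colour of $S_4$ only on one edge. So an $m$-fold $L$-colouring of the $14$ vertices of $T-\{u,v\}$ would give $14m\le2(6m+2e)+e$, which is false.

Give $u$ and $v$ disjoint lists of $4m+e$ new colours. For every pair $A,B$ of $m$-subsets of these two lists, take a copy of $T$, and add $A$ to the lists of the neighbours of $u$ and $B$ to those of the neighbours of $v$. Identify all copies of $u$, and all copies of $v$. The resulting graph is planar, its lists have size $4m+e$, and it has no $m$-fold colouring from them.
\end{proof}

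Zhu \cite{Zhu} conjectured that every planar graph is $(9,2)$-choosable. We show that the corresponding statement for DP-colouring \cite{DP,BKZ} is false. In this setting each edge $vw$ carries a matching between $L(v)$ and $L(w)$, and two matched colours may not both be chosen. A graph is \emph{$(9,2)$-DP-colourable} if, for all lists of size $9$ and all matchings, two colours can be chosen at every vertex.

Below, all lists are $\{1,\dots,9\}$, and $ij$ denotes the pair $\{i,j\}$. We say that some colourings of a triangular face can be \emph{excluded} if we can add vertices, edges and matchings inside the face so that none of these colourings extends. The first construction in the next lemma is the octahedron familiar from list colouring (see \cite{Zhu}).

\begin{lemma}\label{lem:exclude}
Let $pxy$ be a triangular face and let $A,B,R$ be pairs of colours. Any one of the following sets of colourings of $(p,x,y)$ can be excluded.
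\begin{enumerate}
\item The single colouring $(A,B,R)$.
\item The four colourings $(A,\alpha_i\alpha_j,\beta_i\beta_j)$ with $i\in\{1,2\}$ and $j\in\{3,4\}$, where each of $\alpha$ and $\beta$ is a sequence of four distinct colours.
\item The two colourings $(A,B,hi)$ and $(A,B,hj)$, where $h,i,j$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), insert a triangle $abc$, and join $a$ to $p,x$, join $b$ to $p,y$, and join $c$ to $x,y$. Use the identity matching on the edges of $abc$. This triangle cannot be coloured from a common set of five colours.

(1) At each of $a,b,c$, match $67$ and $89$ to the prescribed pairs of its two outer neighbours. Only the colours $1,\dots,5$ remain.

(2) Match $A$ to $89$ at both $a$ and $b$. Match $\alpha$ to $(1,2,3,4)$ at $a$ and to $(1,8,3,9)$ at $c$. Match $\beta$ to $(1,2,3,4)$ at $b$ and to $(8,2,9,4)$ at $c$. The colouring with indices $i,j$ forbids the colours $i,j,8,9$ at each of $a,b,c$.

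(3) Renaming the colours of $y$, we may assume $(h,i,j)=(1,2,3)$. Insert a vertex $z$ adjacent to $p,x,y$. Match $A$ and $B$ to $67$ and $89$ at $z$, and use the identity on $yz$. In the face $pxz$, exclude $(A,B,45)$ by (1). The remaining possibilities for $(y,z)$ are $(12,34)$, $(13,24)$, $(12,35)$ and $(13,25)$. We exclude them by (2) with $\alpha=(1,4,2,3)$. For the first two, use the face $pyz$, the pair $A$ and $\beta=(4,1,3,2)$. For the last two, use the face $xyz$, the pair $B$ and $\beta=(5,1,3,2)$.
\end{proof}

\begin{theorem}\label{thm:dp}
There is a planar graph that is not $(9,2)$-DP-colourable.
\end{theorem}

\begin{proof}
Fix pairs $A$ and $B$. By taking copies as in Proposition \ref{prop:planar}, it suffices to construct a plane graph with matchings, and with two vertices $u,v$ on a common face, that has no colouring $\phi$ with $\phi(u)=A$ and $\phi(v)=B$.

Join both ends of an edge $uv$ to all vertices of a path $x_1\dots x_6$. Match $A$ and $B$ to $67$ and $89$ at each $x_i$, and use the identity along the path. Then $\phi(x_i)\subseteq\{1,\dots,5\}$. We fill the faces using Lemma \ref{lem:exclude}, always prescribing $A$ at $u$ and $B$ at $v$.

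In the face $uvx_1$, use (3) to ensure $\phi(x_1)\notin\{12,13\}$.

In the faces $ux_2x_1$ and $vx_2x_1$, use (2) with $\alpha=(2,3,4,5)$, and with $\beta=(3,1,5,4)$ and $\beta=(1,2,5,4)$, respectively. This excludes the following values of $(\phi(x_2),\phi(x_1))$:
\[
(24,35),\ (25,34),\ (34,15),\ (35,14),\qquad(24,15),\ (25,14),\ (34,25),\ (35,24).
\]
It follows that $\phi(x_2)\notin\{24,25,34,35\}$.

Now $\phi(x_3)\in\{12,13\}$ forces $\phi(x_2)=45$, and $\phi(x_3)\in\{14,15\}$ forces $\phi(x_2)=23$. Exclude these cases by (3) in the faces $ux_2x_3$ and $vx_2x_3$, respectively. Then $1\notin\phi(x_3)$. The same construction from the other end of the path gives $1\notin\phi(x_4)$.

So $\phi(x_3)$ and $\phi(x_4)$ partition $\{2,3,4,5\}$. Use (2) in the face $ux_3x_4$ with $\alpha=(2,3,4,5)$ and $\beta=(3,2,5,4)$, and in the face $vx_3x_4$ with $\alpha=(2,4,3,5)$ and $\beta=(4,2,5,3)$. This excludes all six ordered partitions. Finally delete the edge $uv$, which was not used.
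\end{proof}

In particular, the strong fractional DP-chromatic number of $\mathcal P$, as defined by Zhou and Zhu \cite{ZZ}, is at least $\frac92$.

\section{Open problems}\label{sec:open}

The supremum of $ch^s_f(G)$ over $k$-choosable graphs is now known to lie between $k+\Omega(\sqrt k)$ and $O(k^2\log^2k)$. We have not determined its order.

\begin{question}
Is there a constant $C$ such that $ch^s_f(G)\le C\,ch(G)$ for every graph $G$?
\end{question}

By Theorem \ref{thm:main}, only the multiplicities $m<k^2\ln^2k$ need to be considered. In view of \cite{YY}, a positive answer cannot come merely from a better dependence on $\Delta$ in Theorem \ref{thm:split}.

Our splits depend on the whole list assignment, so the proof does not apply to the painting game.

\begin{question}
Is the strong fractional paint number of \cite{XZ} bounded by a polynomial in the paint number?
\end{question}

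The exact value of $ch^s_f(\mathcal P)$ and Zhu's $(9,2)$-choosability conjecture also remain open. Theorem \ref{thm:dp} shows that a proof of the conjecture must use a property of lists that fails for arbitrary matchings.

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, Degrees and choice numbers, \emph{Random Structures Algorithms} 16 (2000), 364--368.
\bibitem{ATV} N. Alon, Zs. Tuza and M. Voigt, Choosability and fractional chromatic numbers, \emph{Discrete Math.} 165/166 (1997), 31--38.
\bibitem{BKZ} A. Bernshteyn, A. Kostochka and X. Zhu, Fractional DP-colorings of sparse graphs, \emph{J. Graph Theory} 93 (2020), 203--221.
\bibitem{DHS} Z. Dvo\v{r}\'ak, X. Hu and J.-S. Sereni, A 4-choosable graph that is not $(8:2)$-choosable, \emph{Advances in Combinatorics} (2019), Paper 5.
\bibitem{DP} Z. Dvo\v{r}\'ak and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.
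\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1980), 125--157.
\bibitem{GX} Y. Gu and R. Xu, The strong fractional choice number can exceed the choice number by an arbitrarily large amount, arXiv:2611.03236.
\bibitem{HL} X. Hu and J. Li, Counterexamples to relaxed multiplication in list coloring, arXiv:2611.03151.
\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, \emph{Comm. Math. Phys.} 104 (1986), 1--19.
\bibitem{LRR} A. Levy, H. Ramadas and T. Rothvoss, Deterministic discrepancy minimization via the multiplicative weight update method, \emph{Proc. IPCO} (2017), 380--391.
\bibitem{Pack} \emph{The list packing number is polynomially bounded by the choice number}, arXiv:2612.45165.
\bibitem{XZ} R. Xu and X. Zhu, The strong fractional choice number and the strong fractional paint number of graphs, arXiv:2110.00906.
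\bibitem{YY} J. Yu and G. Yu, A counterexample to the Alon--Krivelevich conjecture and a new lower bound for choosability of bipartite graphs, arXiv:2610.42094.
\bibitem{ZZ} H. Zhou and X. Zhu, Multiple DP-coloring of planar graphs without 3-cycles and normally adjacent 4-cycles, arXiv:2201.12028.
\bibitem{Zhu} X. Zhu, Multiple list colouring of planar graphs, \emph{J. Combin. Theory Ser. B} 122 (2017), 794--799.
\end{thebibliography}

\end{document}
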